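\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sT}{\mathcal{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}

\title[The number of genus $g$ fibrations]{The number of genus $g$ fibrations on a surface of general type, spherical codes, and double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

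\begin{document}

\begin{abstract}
We consider minimal complex surfaces $S$ of general type, and ask how many fibrations with fibres of a given genus $g$ they can have. By a theorem of Xiao there is at most one if $K_S^2>4(g-1)^2$ and $S$ is not a product.

Our main theorem describes what happens below this threshold. The maximal number grows exponentially with $g$. Under the condition $K_S^2\geq c(g-1)^2$ the growth is polynomial, with sharp exponent $2\lfloor 2/c\rfloor$. For $c=2$ and $g$ large the maximum is exactly $(g+2)(2g+3)$, and we classify the surfaces which attain it.

The upper bounds come from viewing the fibre classes as a spherical code. The examples are built from double covers of ruled surfaces, using either the nodes of the branch curve or its representations as an envelope.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Part I: bounds for the number of fibrations of given genus}

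\section{Introduction}

By the theorem of de Franchis and Severi, a projective surface has only finitely many fibrations onto curves of genus at least $2$. Finiteness fails when the base is rational or elliptic, even for minimal surfaces of general type (see for instance \cite[Example 2.12]{PP}). In such examples the genus of the fibres is unbounded, so the natural counting problem is the one where this genus is fixed.

A {\bf genus $g$ fibration}, or free genus $g$ pencil, on a smooth complex projective surface $S$ is a morphism $f\colon S\to B$ onto a smooth curve, whose general fibre is connected of genus $g$. We identify fibrations which differ by an isomorphism of the bases. For $S$ minimal of general type and $g\geq2$, let $n_g(S)$ be the number of genus $g$ fibrations, and set
$$M(g,k):=\sup\{n_g(S)\mid K_S^2\geq k\},\qquad M(g):=M(g,1).$$

Surfaces with several pencils are the subject of Chapter 6 of Xiao's book \cite{Xiao}. He showed that $n_g(S)\leq1$ if $K_S^2>4(g-1)^2$ and $S$ is not a product of curves, and he analysed the case $g=2$ further. Already for $g=2$ the numbers can be fairly large: by \cite{CR}, among the surfaces with $p_g=K^2=1$ having a genus $2$ fibration, the general one has $24$. The corresponding problem for curves was studied by Kani \cite{Kani}, and the one for topological surface bundles by Salter \cite{Salter}. For arbitrary $g$ we know of no earlier estimate for the growth of $n_g(S)$ below Xiao's threshold.

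The following theorem determines this growth.

\begin{theorem}\label{main}
(I) The number $M(g)$ is finite and grows exponentially:
$$\frac{5^5}{4^4}\ \leq\ \liminf_{g\to\infty}M(g)^{1/g}\ \leq\ \limsup_{g\to\infty}M(g)^{1/g}\ \leq\ 2^{8\sqrt2}.$$
For each $g\geq4$ there is also a surface with $K_S$ ample and $n_g(S)\geq2^{2g+1}$.

(II) There are absolute constants $c_1,c_2>0$ such that, for all $g\geq4$ and all real $x$ with $1\leq x\leq2(g-1)$,
$$c_1\,\frac gx\log(1+x)\ \leq\ \log M\big(g,x(g-1)\big)\ \leq\ c_2\,\frac gx\log(1+x).$$

(III) Fix $0<c\leq2$ and set $r:=\lfloor2/c\rfloor$. There are constants $C_1,C_2>0$, depending only on $c$, such that
$$C_1\,g^{2r}\ \leq\ M\big(g,c(g-1)^2\big)\ \leq\ C_2\,g^{2r}.$$
The upper bound holds for all $g$. The lower bound holds for all large $g$ if $c<2/r$, and for all large $g\equiv1\pmod r$ if $c=2/r$. Moreover, if $K_S^2\geq c(g-1)^2$, the number of genus $g$ fibrations with irrational base is bounded in terms of $c$ alone.

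(IV) For $g$ sufficiently large,
$$M\big(g,2(g-1)^2\big)=(g+2)(2g+3).$$
The maximum is attained exactly by the minimal resolutions of the double planes branched on $2g+4$ lines, no three of which are concurrent.

(V) If $K_S^2>2(g-1)^2$ and $S$ is not a product of two curves of genus $g$, then
$$n_g(S)\leq\frac{K_S^2}{K_S^2-2(g-1)^2}.$$
For each $N\geq2$ such that $N-1$ divides $g-1$, there is a surface for which both sides equal $N$.
\end{theorem}

We do not determine the exact base of the exponential in (I). Statement (V) contains Xiao's theorem and, like it, is an application of the index theorem.

The upper bounds are proven in three steps. First we place the fibre classes on a sphere of dimension $O(K_S^2)$, where their mutual distances take few values. This suffices for (I), (II) and (V).

The second step supplies the geometry needed for the sharp exponent in (III). If $K_S^2$ is comparable to $g^2$ and $g$ is large, we show that all but boundedly many of the fibrations factor through a single map of degree $e\geq2$ onto a surface. Their intersection numbers are then multiples of $e$.

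In the third step we combine this divisibility with a theorem on spherical codes due to Balla, Dr\"axler, Keevash and Sudakov \cite{BDKS}. In the borderline case (IV) we reconstruct the double plane from its fibrations.

The following example illustrates the constructions of Part II. Take $2g+4$ lines in $\PP^2$, no three concurrent, and let $S$ be the minimal resolution of the double plane branched on them. Then $K_S$ is the pull back of $\hol(g-1)$, so $K_S^2=2(g-1)^2$. A general line through a node meets the branch curve in $2g+2$ further points. Hence each of the $(g+2)(2g+3)$ nodes gives a genus $g$ fibration.

To obtain more fibrations we shall replace the lines through one node by rational curves through $r$ nodes. The resulting surfaces contain many $(-2)$-curves. In the last section we obtain examples with ample canonical divisor, by writing a smooth branch curve as an envelope in many ways.

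\section{First steps of the proof of Theorem \ref{main}: the fibre classes as points of a sphere}

We write $F$, or $F_i$, for the class of a fibre of $f$, or of $f_i$. The first lemma is the polynomial argument for sets with few distances, due to Koornwinder \cite{Koo} and Delsarte, Goethals and Seidel \cite{DGS}. It was applied to integral lattices in \cite{RS}.

\begin{lemma}\label{poly}
Let $f_1,\dots,f_N$ be distinct fibrations on a smooth projective surface $S$. Then $F_i\cdot F_j\geq1$ for $i\neq j$. If all these numbers are at most $s$, and the classes $F_i$ span a subspace of $H^2(S,\RR)$ of dimension at most $D$, then
$$N\leq\binom{D+s}{s}.$$
\end{lemma}

\begin{proof}
If $F_i\cdot F_j=0$, each of the two fibrations contracts the fibres of the other, so they coincide.

On the span of the classes consider the polynomials $p_i(\xi):=\prod_{l=1}^s(F_i\cdot\xi-l)$. We have $p_i(F_j)=0$ for $j\neq i$, while $p_i(F_i)\neq0$. Hence the $p_i$ are linearly independent. They have degree at most $s$ in at most $D$ variables.
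\end{proof}

Now let $S$ be minimal of general type, with Picard number $\rho$. Noether's formula gives $h^{1,1}=10\chi(\hol_S)-K_S^2+2q$, and Noether's inequality gives $\chi(\hol_S)\leq\frac12K_S^2+3-q$ (see \cite{BHPV}). Therefore
\begin{equation}\label{rho}
\rho\leq4K_S^2+30.
\end{equation}

By the index theorem, $\langle v,v'\rangle:=-v\cdot v'$ is a Euclidean scalar product on $K_S^\perp\subset NS(S)\otimes\RR$. To a genus $g$ fibration we attach the vector
$$v:=F-\frac{2g-2}{K_S^2}K_S\in K_S^\perp.$$
For two such fibrations, distinct or not,
\begin{equation}\label{sphere}
\langle v,v'\rangle=R-F\cdot F',\qquad\text{where }R:=\frac{4(g-1)^2}{K_S^2}.
\end{equation}
In particular $|v|^2=R$, and the Cauchy--Schwarz inequality yields
\begin{equation}\label{inter}
F\cdot F'\leq2R=\frac{8(g-1)^2}{K_S^2}.
\end{equation}
Together with Lemma \ref{poly}, this proves the following.

\begin{proposition}\label{binom}
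Set $D:=4K_S^2+30$ and $s:=\lfloor8(g-1)^2/K_S^2\rfloor$. Then $n_g(S)\leq\binom{D+s}{s}$. In particular, $n_g(S)\geq2$ implies $K_S^2\leq8(g-1)^2$, and $M(g)$ is finite.
\end{proposition}

In the next two subsections we may assume $s\geq1$.

\subsection{The upper bound in (I)}
Put $y:=\sqrt{s/D}$. From $\binom{D+s}{s}\leq(D+s)^{D+s}D^{-D}s^{-s}$ we get
$$\log\binom{D+s}{s}\leq\sqrt{Ds}\ \varphi(y),\qquad\varphi(y):=y^{-1}\log(1+y^2)+y\log(1+y^{-2}).$$
We have $\varphi(y)=\varphi(1/y)$. For $z:=y^2\geq1$,
$$\varphi'(y)=(1-z^{-1})\log(1+z)-\log z\leq0,$$
by concavity of the logarithm, since $z=(1-z^{-1})(1+z)+z^{-1}$. Hence $\varphi\leq\varphi(1)=2\log2$, and $n_g(S)\leq2^{2\sqrt{Ds}}$.

If $K_S^2\geq\sqrt g$, then $Ds\leq(32+240/\sqrt g)g^2$, so $n_g(S)\leq2^{(8\sqrt2+o(1))g}$. If $K_S^2<\sqrt g$, we use instead
$$\binom{D+s}{s}\leq(s+1)^D=\exp O(\sqrt g\log g).$$

\subsection{The upper bound in (II)}
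Write $K_S^2=u(g-1)$ with $u\geq x\geq1$. Then $D\leq34u(g-1)$ and $s\leq8(g-1)/u$. We have
$$\log\binom{D+s}{s}\leq s\big(1+\log(1+D/s)\big),$$
and the right hand side increases with $s$. Hence
$$\log n_g(S)\leq\frac{8g}{u}\big(1+\log(1+5u^2)\big)\leq c_2\,g\,\frac{\log(1+u)}{u}$$
for an absolute constant $c_2$. The last fraction decreases with $u$, so we may replace $u$ by $x$.

\subsection{The upper bound in (V)}\label{product}
Assume that two genus $g$ fibrations satisfy $F\cdot F'=1$. Then $(f,f')\colon S\to B\times B'$ is birational, and $B,B'$ have genus $g$. By minimality $S=B\times B'$. In this case $R=\frac12$, so by \eqref{sphere} any two distinct fibrations have opposite vectors, and $n_g(S)=2$.

In all other cases $F\cdot F'\geq2$ for distinct fibrations. If there are $N$ of them,
$$0\leq\Big|\sum_iv_i\Big|^2\leq NR+N(N-1)(R-2).$$
Thus $N(2-R)\leq2$, which is the inequality in (V).

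\section{Fibrations with small intersection numbers: a common factorization, and a bound for those with irrational base}

In this section $S$ is any smooth projective surface and $s\geq1$ is an integer.

We shall use Castelnuovo's inequality \cite[Theorem 3.11.3]{St}. It says that, if a function field in one variable is the compositum of two subfields of indices $n,m$ and genera $g',g''$, then its genus is at most $ng'+mg''+(n-1)(m-1)$.

\begin{lemma}\label{cast}
Let $L$ be the function field of a complex curve. Assume that $L$ is generated by a collection of subfields, each of index at most $s$ and of genus at most $b$. Then
$$g(L)\leq s^2b+(s-1)^2.$$
\end{lemma}

\begin{proof}
Choose a strictly increasing chain $L_1\subset\dots\subset L_l=L$, where $L_1$ belongs to the collection and $L_{j+1}=L_jE_j$ with $E_j$ in the collection. Set
$$n_j:=[L_{j+1}:L_j],\qquad m_j:=[L_{j+1}:E_j],\qquad d_j:=[L:L_j].$$
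Then $d_{j+1}n_j=d_j$ and $d_{j+1}m_j\leq s$. Multiplying Castelnuovo's inequality by $d_{j+1}$ gives
$$d_{j+1}\,g(L_{j+1})\leq d_j\,g(L_j)+sb+(n_j-1)(s-1).$$
We also have $d_1g(L_1)\leq sb$, and $l-1\leq\sum_j(n_j-1)\leq\prod_jn_j-1\leq s-1$. Summing over $j$ proves the claim.
\end{proof}

\begin{proposition}\label{divis}
Let $f_1,\dots,f_N\colon S\to\PP^1$ be distinct genus $g$ fibrations with $F_i\cdot F_j\leq s$, where $N\geq2$. If $g>(s-1)^2$, the morphism
$$\phi:=(f_1,\dots,f_N)\colon S\to(\PP^1)^N$$
has degree $e\geq2$ onto its image. All the numbers $F_i\cdot F_j$ are divisible by $e$.
\end{proposition}

\begin{proof}
The image is a surface, since $F_1\cdot F_2>0$. The divisibility follows from the projection formula.

If $e=1$, then $\phi$ maps a general fibre $C$ of $f_1$ birationally onto its image. So $\CC(C)$ is generated by the functions $f_i|_C$ with $i\geq2$, whose degrees lie between $1$ and $s$. Lemma \ref{cast} with $b=0$ gives $g\leq(s-1)^2$, a contradiction.
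\end{proof}

For irrational bases we use, as Kani does for curves \cite{Kani}, the projectors associated to subfields. On a surface they satisfy a strong inequality, because the fibres move.

\begin{lemma}\label{trace}
Let $f_0,f_1,f_2$ be distinct fibrations, with bases $B_0,B_1,B_2$, and let $C$ be a smooth fibre of $f_0$. For $i=1,2$, let $P_i$ be the orthogonal projector of $H^0(C,\Omega^1_C)$ onto the pull back of $H^0(B_i,\Omega^1_{B_i})$. Then $\tr(P_1P_2)\leq1$.
\end{lemma}

\begin{proof}
Let $\phi_i:=f_i|_C$, a map of degree $d_i>0$. Then $\phi_i^*\phi_{i*}=d_iP_i$.

The cycle $Z:=(f_1,f_2)_*C$ on $B_1\times B_2$ is a correspondence of degrees $d_1,d_2$, which acts on $H^1$ as $\phi_{2*}\phi_1^*$. The K\"unneth decomposition of its class gives the usual formula
\begin{align*}
Z^2&=2d_1d_2-\tr\big(\phi_{1*}\phi_2^*\phi_{2*}\phi_1^*\mid H^1(B_1,\CC)\big)\\
&=2d_1d_2\big(1-\tr(P_1P_2)\big).
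\end{align*}
Now $C$ is nef and $(f_1,f_2)$ is surjective. By the projection formula $Z$ is nef, hence $Z^2\geq0$.
\end{proof}

\begin{proposition}\label{irrational}
There is a constant $\kappa(s)$, independent of $S$, with the following property. Any set of fibrations of $S$ with irrational bases, such that $F_i\cdot F_j\leq s$ for all $i,j$, has at most $\kappa(s)$ elements.
\end{proposition}

\begin{proof}
It suffices to bound finite sets, and to treat separately the two following cases.

\medskip
{\bf Case 1: all the bases are elliptic.}

Let the fibrations be $f_0,\dots,f_N$, and let $\omega_i$ be the pull back under $f_i$ of a nonzero holomorphic $1$-form. Let $C$ be a smooth fibre of $f_0$. By Lemma \ref{cast}, the subfields of $\CC(C)$ defined by $f_1,\dots,f_N$ generate a field of genus at most $2s^2$. Hence the restrictions $\omega_i|_C$ span a space of dimension at most $2s^2$.

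The kernel of $H^0(S,\Omega^1_S)\to H^0(C,\Omega^1_C)$ consists of the forms coming from the base of $f_0$, so it is $\CC\omega_0$. Thus the $\omega_i$ span a space of dimension at most $2s^2+1$. The class $F_i$ is proportional to that of $\omega_i\wedge\overline{\omega}_i$, so Lemma \ref{poly} applies with $D=(2s^2+1)^2$.

\medskip
{\bf Case 2: all the bases have genus at least $2$.}

Let $C$ be again a smooth fibre of $f_0$. Order $f_1,\dots,f_N$ so that the genera of their bases satisfy $b_1\leq\dots\leq b_N$, and let $L_j\subset\CC(C)$ be the field generated by the first $j$ bases. The increasing sequence $(L_j)$ starts with a field of index at most $s$, so it takes at most $s$ values. It is therefore enough to bound the number $m$ of indices for which $L_j$ is a given field $L$.

Let $j$ be the first such index, and put $b:=b_j$. By Lemma \ref{cast}, $L$ has genus $\gamma\leq2s^2b$. Our $m$ indices give orthogonal projectors $P_i$, of ranks $b_i\geq b$, on the $\gamma$-dimensional space of holomorphic forms of $L$. By Lemma \ref{trace}, $\tr(P_iP_k)\leq1$ for $i\neq k$.

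The Hermitian operator $A:=\sum_iP_i/b_i$ has trace $m$. Hence
$$m^2\leq\gamma\,\tr(A^2)\leq2s^2b\Big(\frac mb+\frac{m^2}{b^2}\Big),$$
that is, $m\leq2s^2(1+m/b)$. If $b\geq4s^2$, we conclude that $m\leq4s^2$.

If $b<4s^2$, then $\gamma<8s^4$. The Hermitian operators form a Euclidean space of dimension $\gamma^2$, in which
$$\tr(P_i^2)\leq\gamma,\qquad\tr\big((P_i-P_k)^2\big)\geq b_i+b_k-2\geq2\quad(i\neq k).$$
So the $P_i$ lie in a ball of bounded radius and dimension, at mutual distance at least $\sqrt2$. Their number is bounded in terms of $s$.
\end{proof}

\section{End of the proof of the upper bounds: the sharp exponent and the extremal double planes}

\subsection{The upper bound in (III)}
We need the following result, conjectured by Bukh \cite{Bukh}.

\begin{theorem}[Balla, Dr\"axler, Keevash, Sudakov \cite{BDKS}]\label{codes}
Fix $\beta\in(0,1]$ and real numbers $\alpha_1,\dots,\alpha_r<1$. There is a constant $C$ such that, for every $n$, a set of unit vectors in $\RR^n$ whose pairwise scalar products lie in
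$$[-1,-\beta]\cup\{\alpha_1,\dots,\alpha_r\}$$
has at most $Cn^r$ elements.
\end{theorem}

Let $K_S^2\geq c(g-1)^2$, and set $s:=\lfloor8/c\rfloor$. By \eqref{inter}, any two genus $g$ fibrations satisfy $F\cdot F'\leq s$. By Proposition \ref{irrational}, at most $\kappa(s)$ of them have irrational base. This proves the last assertion of (III).

Let $f_1,\dots,f_N$ be those with base $\PP^1$. We may assume $N\geq2$ and, since each $M(g)$ is finite, also $g>(s-1)^2$. By Proposition \ref{divis}, there is an integer $e$, with $2\leq e\leq s$, which divides all the $F_i\cdot F_j$.

Put $R_0:=4/c$, so that $R\leq R_0$ and $2r\leq R_0<2r+2$. Consider the unit vectors
$$u_i:=R_0^{-1/2}\big(v_i,\sqrt{R_0-R}\big)\in K_S^\perp\oplus\RR\cong\RR^\rho.$$
By \eqref{sphere}, $\langle u_i,u_j\rangle=1-F_i\cdot F_j/R_0$. For $i\neq j$ this is either one of the $r$ numbers $1-le/R_0$, with $1\leq l\leq r$, or it is at most
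$$1-\frac{2r+2}{R_0}=:-\beta<0.$$
These data depend only on $c$ and $e$, and $e\leq s$. Theorem \ref{codes} gives $N\leq C\rho^r$, with $C$ depending only on $c$. Finally, $\rho\leq32(g-1)^2+30$ by \eqref{rho} and Proposition \ref{binom}. Hence $n_g(S)\leq C_2g^{2r}$.

\subsection{Proof of (IV)}

\begin{proposition}\label{plane}
Assume that $K_S^2\geq2(g-1)^2$ and that
$$n_g(S)>\max\{\kappa(4)+100,\ 4g-3\}.$$
Then the canonical model of $S$ is a double plane branched on a reduced curve of degree $2g+4$. Each genus $g$ fibration is induced by the lines through a singular point of this curve.
\end{proposition}

\begin{proof}
We have $R\leq2$. By \eqref{inter} and \S\ref{product}, distinct fibrations satisfy $2\leq F\cdot F'\leq4$, so that $\langle v,v'\rangle\leq0$. Call them \emph{far} from each other if $F\cdot F'\geq3$.

At most four fibrations are far from a given one. Indeed, let $u$ be the sum of the vectors of $m$ fibrations which are far from $f$. Then $|u|^2\leq2m$ and $\langle u,v\rangle\leq-m$, whence $m^2\leq|u|^2|v|^2\leq4m$.

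By Proposition \ref{irrational}, more than $100$ fibrations have base $\PP^1$. We can therefore choose $f_1,\dots,f_{20}\colon S\to\PP^1$ with $F_i\cdot F_j=2$ for $i\neq j$. We view them as elements of $\CC(S)$.

\medskip
{\bf Step 1: every genus $g$ fibration comes from the field $L:=\CC(f_1,f_2)$.}

Let $f\colon S\to B$ be a genus $g$ fibration, with general fibre $C$. Take any $i\neq j$ in $\{1,\dots,20\}$ with $F\cdot F_i=F\cdot F_j=2$; such indices exist. Both $f_i|_C$ and $f_j|_C$ define the unique $g^1_2$ of $C$. So $(f_i,f_j)$ maps $C$ with degree $2$ onto a smooth curve of bidegree $(1,1)$.

The morphism $(f_i,f_j)\colon S\to\PP^1\times\PP^1$ has itself degree $2$. Hence its covering involution preserves $C$, and $\CC(B)\subset\CC(f_i,f_j)$.

Applying this to $f=f_k$, with $k\leq20$, we see that all the fields $\CC(f_i,f_j)$ equal $L$. Thus $\CC(B)\subset L$ for every $f$. In particular $B\cong\PP^1$.

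\medskip
{\bf Step 2: in a suitable plane model of $L$, all the fibrations are pencils of lines.}

Use $(f_1,f_2)$ to identify $L$ with the function field of a smooth quadric $Q\subset\PP^3$. By Step 1, each $f_k$ with $3\leq k\leq20$ is given by the pencil of planes through a line $\ell_k\not\subset Q$.

Any two of these lines meet at a point of $Q$. Otherwise the two pencils would have no common base point, and $\CC(f_k,f_l)$ would have index $2$ in $L$. Since $\ell_3\cap Q$ has at most two points, one of them, say $p$, lies on at least ten of the eighteen lines. Projection from $p$ identifies $L$ with $\CC(\PP^2)$, and turns these ten pencils into the pencils of lines through ten distinct points.

An arbitrary genus $g$ fibration $f$ now corresponds to a pencil of plane curves of some degree $\delta$, with irreducible general member. At least five of our ten fibrations have intersection number $2$ with $F$. The projection from each of the five corresponding points has degree $1$ on the general member, which therefore has multiplicity $\delta-1$ there.

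If $\delta\geq2$, intersecting with the line through two of these points gives $2(\delta-1)\leq\delta$, so $\delta=2$. But a pencil of conics with irreducible general member cannot have five base points. Hence $\delta=1$.

\medskip
{\bf Step 3: the canonical divisor.}

We have found a rational map $\psi\colon S\dashrightarrow\PP^2$ of degree $2$, such that the $N:=n_g(S)$ fibrations are induced by the projections from distinct points $p_1,\dots,p_N$. Choose a birational morphism $\sigma\colon S'\to S$, with $S'$ smooth, on which $\psi$ lifts to a morphism to the blow up of these points. Let $H$ and $Z_i$ be the pull backs to $S'$ of a line and of the exceptional curves. These classes are mutually orthogonal, and
$$H^2=2,\qquad Z_i^2=-2,\qquad\sigma^*F_i=H-Z_i.$$

Put $K:=\sigma^*K_S$. The integer $w:=K\cdot Z_i=K\cdot H-(2g-2)$ is nonnegative and independent of $i$. The orthogonal complement of $H,Z_1,\dots,Z_N$ is negative definite, so
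$$2(g-1)^2\leq K^2\leq\tfrac12(2g-2+w)^2-\tfrac12Nw^2.$$
If $w\geq1$ this gives $N\leq4g-3$, contrary to our assumption. So $w=0$, equality holds throughout, and $K$ is numerically equivalent to $(g-1)H$.

It follows that $S'\to\PP^2$ contracts exactly the curves orthogonal to $K$. Its Stein factorization is therefore the canonical model $X$ of $S$, and $\psi$ is a morphism. The branch curve of the normal double plane $X$ is reduced, and it has degree $2g+4$ by the formula for $K_X$.

Finally, $Z_i=H-\sigma^*F_i$ is the pull back of a nonzero effective divisor on $S$ which maps to $p_i$. So $X$ is singular over $p_i$, and $p_i$ is a singular point of the branch curve.
\end{proof}

By the genus formula, a reduced plane curve of degree $d$ with $l$ components has at most $\binom{d-1}{2}+l-1$ singular points. Hence it has at most $\binom d2$ of them, with equality exactly for $d$ lines no three of which are concurrent.

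For $g$ large, $\binom{2g+4}{2}=(g+2)(2g+3)$ exceeds the bound in Proposition \ref{plane}. Statement (IV) follows from that proposition and from the example in the Introduction.

\section*{Part II: surfaces with many fibrations}

\section{Double covers of ruled surfaces branched on a union of sections: the pencils through $r$ nodes}

One construction gives the lower bounds in (II) and (III), and the constant $5^5/4^4$ in (I). Fix positive integers $a,r,g$ with
$$ar\leq g-1.$$

\subsection{The surfaces}
Let $\epsilon\in\{0,1\}$ be the parity of $r$, and let $\Phi$ be the class of a fibre of the Hirzebruch surface $\FF:=\FF_\epsilon$. For $t\geq0$ with $t\equiv\epsilon\pmod2$, let $H_t$ be the class with $H_t\cdot\Phi=1$ and $H_t^2=t$. Thus
$$H_{t+2}=H_t+\Phi,\qquad H_t\cdot H_{t'}=\frac{t+t'}2,\qquad K_\FF=-2H_\epsilon+(\epsilon-2)\Phi.$$

The system $|H_t|$ is base point free of dimension $t+1$, and its general member is irreducible. An irreducible member $\Gamma$ is a smooth rational curve. Since $H^1(\hol_\FF)=0$, the system cuts on $\Gamma$ the complete series of degree $t$. Hence:

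\medskip
$(*)$ {\em any set of at most $t+1$ distinct points of an irreducible member of $|H_t|$ imposes independent conditions on $|H_t|$.}
\medskip

Set $b:=g-1-a(\epsilon+r)/2$, which is a nonnegative integer, and $P:=aH_\epsilon+b\Phi$. The class $P$ is nef, and
$$P\cdot H_r=g-1,\qquad P^2=a(2g-2-ar)>0.$$
Distributing the multiple of $\Phi$ as evenly as possible, write
$$2(P-K_\FF)=(2a+4)H_\epsilon+2(b+2-\epsilon)\Phi=\sum_{i=1}^{2a+4}H_{t_i}.$$
If $T:=\sum_it_i$ and $\bar t:=T/(2a+4)$, we have
\begin{equation}\label{ti}
T=2(2g+2-ar)\geq2(ar+4),\qquad t_i>\bar t-2.
\end{equation}
All the $t_i$ are positive: for $r$ odd they are odd, and for $r$ even $\bar t\geq2$.

Choose general curves $\Gamma_i\in|H_{t_i}|$. By Bertini's theorem their union has only nodes. Let $Y\to\FF$ be the blow up of all the nodes, with exceptional curves $E_p$. The strict transform $\Gamma'$ of $\sum_i\Gamma_i$ is smooth, and it belongs to $|2(P-K_Y)|$.

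Let $\pi\colon S\to Y$ be the double cover branched on $\Gamma'$. Then $K_S=\pi^*P$. So $S$ is minimal of general type, with
\begin{equation}\label{K2}
K_S^2=2a(2g-2-ar).
\end{equation}

\subsection{The fibrations}

\begin{defin}
A set of nodes of $\sum_i\Gamma_i$ is {\bf admissible} if, for each $i$, it contains at most $t_i+1$ points of $\Gamma_i$.
\end{defin}

\begin{proposition}\label{admissible}
For a general choice of the $\Gamma_i$, each admissible set of $r$ nodes yields a genus $g$ fibration of $S$, and distinct sets yield distinct fibrations.
\end{proposition}

\begin{proof}
Call an $r$-tuple of distinct points of $\FF$ \emph{good} if it lies on an irreducible member of $|H_r|$. The pairs formed by such a member and by $r$ distinct points on it make up a variety of dimension $2r+1$. By $(*)$, the nonempty fibres of its projection to $\FF^r$ have dimension $1$. So the tuples which are not good lie in a proper closed subset $Z\subset\FF^r$.

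We claim that every admissible set of $r$ nodes is good. Assign to each $k\in\{1,\dots,r\}$ a pair of distinct indices, so that each index $i$ is used $r_i\leq t_i+1$ times. There are finitely many such assignments. Consider the variety $W$ of the data consisting of
\begin{itemize}
\item a tuple $(p_1,\dots,p_r)\in Z$ of distinct points;
\item irreducible curves $\Gamma_i\in|H_{t_i}|$, such that each $p_k$ lies on the two curves assigned to $k$.
\end{itemize}
By $(*)$, the nonempty fibres of $W\to Z$ have dimension
$$\sum_i(t_i+1-r_i)=\sum_i(t_i+1)-2r.$$
Since $\dim Z<2r$, the variety $W$ does not dominate $\prod_i|H_{t_i}|$. The claim follows.

Let now $I$ be an admissible set of $r$ nodes. On the blow up of $\FF$ at $I$, the class $G_I:=H_r-\sum_{p\in I}E_p$ is that of a smooth rational curve with self-intersection $0$. It therefore defines a fibration $Y\to\PP^1$ with rational fibres.

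The general fibre meets $\Gamma'$ transversally, in
$$2(P-K_Y)\cdot G_I=2(g-1)+4=2g+2$$
points. Its inverse image in $S$ is a smooth connected curve of genus $g$. The classes $\pi^*G_I$ are distinct for distinct $I$.
\end{proof}

\begin{lemma}\label{count}
If $a\geq3$, there are at least $a^{2r}$ admissible sets of $r$ nodes.
\end{lemma}

\begin{proof}
We choose the nodes one at a time. Suppose that an admissible set of fewer than $r$ nodes has been chosen, and call $\Gamma_i$ \emph{full} if it contains $t_i+1$ of them. The sum of the numbers $t_i+1$ over the full curves is less than $2r$.

By \eqref{ti} we have $t_i+1\geq\max\{2,\bar t-1\}\geq\frac23\bar t$. So the number of full curves is less than
$$\frac{3r}{\bar t}=\frac{3r(2a+4)}{T}<\frac{3(a+2)}{a}\leq a+2.$$
Thus $u\geq a+3$ curves are not full, and the sum $T'$ of their self-intersections exceeds $T-2r>2(a-1)r$. These curves meet each other in
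$$\tfrac12(u-1)T'>(a+2)(a-1)r\geq(a^2+1)r$$
nodes. More than $a^2r$ of these nodes have not yet been chosen, and any of them can be added.

We obtain at least $(a^2r)^r/r!\geq a^{2r}$ admissible sets.
\end{proof}

\subsection{The lower bounds in (I), (II) and (III)}

{\bf Statement (I).} Let $g\geq16$, and take $a=1$ and $r=15l$, where $l:=\lfloor(g-1)/15\rfloor$. There are six curves $\Gamma_i$, and \eqref{ti} gives $t_i\geq5l$. So each of the $15$ pairs of curves meets in at least $5l$ nodes.

Choose $l$ nodes from each pair. Every curve then contains $5l$ chosen nodes, so the set is admissible. Hence
$$M(g)\geq\binom{5l}{l}^{15}.$$
By Stirling's formula, the $g$-th root of the right hand side tends to $5^5/4^4$.

\medskip
{\bf Statement (II).} Take $a:=\max\{3,\lceil x/2\rceil\}$, which is at most $g-1$, and $r:=\lfloor(g-1)/a\rfloor$. By \eqref{K2}, $K_S^2\geq2a(g-1)\geq x(g-1)$. We have $2r\geq(g-1)/a$, $a\leq3x$ and $a^2\geq1+x$. Lemma \ref{count} gives
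$$\log n_g(S)\geq2r\log a\geq\frac{g-1}{6x}\log(1+x).$$

\medskip
{\bf Statement (III).} Take $r:=\lfloor2/c\rfloor$ and $a:=\lfloor(g-1)/r\rfloor$, with $g>3r$. Then $n_g(S)\geq a^{2r}\geq C_1g^{2r}$. We can rewrite \eqref{K2} as
$$K_S^2=\frac2r\Big((g-1)^2-(g-1-ar)^2\Big),\qquad0\leq g-1-ar<r.$$
Hence $K_S^2\geq c(g-1)^2$ whenever $r$ divides $g-1$. If $c<2/r$, the same holds for all large $g$.

\subsection{Equality in (V)}
Let $g-1=m(N-1)$. Let $Y$ be the blow up of $N$ distinct points of a smooth conic in $\PP^2$, let $H$ be the class of a line, and set
$$G_i:=H-E_i,\qquad P:=m\sum_iG_i,\qquad k:=\max\{2,\lceil N/2\rceil\}.$$

The system $|kH-\sum_iE_i|$ is base point free. Indeed, it contains the sums of the strict transform of the conic with the members of $|(k-2)H|$, and it cuts on that curve a complete series of degree $2k-N\geq0$. Since $4k\leq2N+6$, the class
$$2(P-K_Y)=(2m-2)\sum_iG_i+4\Big(kH-\sum_iE_i\Big)+(2N+6-4k)H$$
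is base point free as well.

Let $S$ be the double cover branched on a smooth member. Its canonical class is the pull back of the nef class $P$, so $S$ is minimal of general type, with
$$K_S^2=2m^2N(N-1)=\frac{2N}{N-1}(g-1)^2.$$
This is less than $8(g-1)^2$, so $S$ is not a product of two curves of genus $g$. As $P\cdot G_i=g-1$, each $G_i$ induces a genus $g$ fibration. The bound in (V) equals $N$, and it is attained.

\section{End of the proof of Theorem \ref{main}: envelopes, and surfaces with ample canonical divisor}

It remains to construct, for $g\geq4$, a surface with $K_S$ ample and $n_g(S)\geq2^{2g+1}$.

We use the following mechanism. A square root of a line bundle on the branch curve of a double cover gives a quadratic pencil of everywhere tangent curves, and their inverse images split into the fibres of two fibrations. This is classical for plane quartics, and it is the technique by which the $24$ genus $2$ pencils are counted in \cite{CR}. We apply it to a branch curve of large genus.

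\subsection{The branch curve}
Fix $m\geq3$. Let $\Delta$ be a hyperelliptic curve of genus $\gamma:=2m-1$, and let $\sH$ be its $g^1_2$.

Call a line bundle of degree $2m=\gamma+1$ \emph{good} if it is base point free with $h^0=2$. A bundle which is not good has the form $\sL'(p)$ with $\sL'\in W^1_\gamma(\Delta)\cong W_{\gamma-2}(\Delta)$. Such bundles form a set of dimension at most $\gamma-1$. Hence a general $\sT\in\Pic^{2m}(\Delta)$ has the following properties:
\begin{itemize}
\item $\sT$ is good, and $\sT\not\cong\sH^m$;
\item all the $2^{2\gamma}$ square roots of $\sH^m\otimes\sT$ are good.
\end{itemize}

The pencils $|\sH|$ and $|\sT|$ map $\Delta$ to $Q:=\PP^1\times\PP^1$. This map is birational onto its image, because $\sT\not\cong\sH^m$. The image has bidegree $(2m,2)$, hence arithmetic genus $\gamma$, so the map is an embedding.

Put $\sM:=\hol_Q(m,1)$, so that $\sM|_\Delta=\sH^m\otimes\sT$. Let $\delta\in H^0(\sM^2)$ be an equation of $\Delta$, and let $Y:=\{w^2=\delta\}$ be the corresponding smooth double cover of $Q$.

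\begin{lemma}\label{envelope}
The surface $Y$ has at least $2^{4m-1}$ fibrations over $\PP^1$ whose general fibre maps isomorphically onto a smooth curve in $|\sM|$.
\end{lemma}

\begin{proof}
Let $\sL$ be a square root of $\sM|_\Delta$, and let $s_0,s_1$ be a basis of $H^0(\sL)$. Since $H^1(Q,\sM^{-1})=0$, the sections $s_0^2,\ s_0s_1,\ s_1^2$ extend to sections $A,B,C\in H^0(Q,\sM)$. Then $B^2-AC$ is a constant multiple of $\delta$.

The constant is not zero. Otherwise unique factorization would give $(A,B,C)=h\cdot(u^2,uv,v^2)$. Here $h$ is not constant, since $\sM$ is not divisible by $2$. The curve $\{h=0\}$ would meet the ample curve $\Delta$ in a base point of $|\sL|$.

After rescaling we may thus assume
$$\delta=B^2-AC.$$
This says that $\Delta$ is the envelope of the curves $\lambda^2A+2\lambda\mu B+\mu^2C=0$. A common zero of $A,B,C$ would be a base point of $|\sL|$ on $\Delta$, so there is none. Therefore the matrix
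$$\begin{pmatrix}A&B+w\\B-w&C\end{pmatrix}$$
has rank exactly $1$ at every point of $Y$, and its kernel defines a morphism $Y\to\PP^1$.

On the fibre $G$ over $(\lambda:\mu)$, with $\mu\neq0$, the first row determines $w$. The second row then becomes $\lambda^2A+2\lambda\mu B+\mu^2C=0$. So $G$ maps isomorphically onto a member of $|\sM|$. In particular it is connected, and it is smooth for general $(\lambda:\mu)$.

Changing the sign of $w$ gives a second fibration, with fibre $G'$. The sum $G+G'$ is the pull back of $\sM$, so $G\cdot G'=2m$, and the two fibrations are distinct.

On the ramification curve $\{w=0\}\cong\Delta$, both restrict to the morphism defined by $|\sL|$. Hence different square roots give different pairs, and we obtain $2\cdot2^{2\gamma}=2^{4m-1}$ fibrations.
\end{proof}

\subsection{The base change}
Let $\tau\colon Y\to\PP^1$ be induced by the second projection of $Q$. Its fibres are connected. For $e\in\{2,3\}$, choose a connected covering $E\to\PP^1$ of degree $e$ with exactly four simple branch points, all of them regular values of $\tau$. The curve $E$ is elliptic for $e=2$ and rational for $e=3$.

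The surface $S:=Y\times_{\PP^1}E$ is smooth and connected. The class $K_Y$ is the pull back of $\hol_Q(m-2,-1)$, and the ramification divisor of $S\to Y$ consists of four fibres of $S\to E$. So $K_S$ is numerically the pull back, under the finite map $S\to Q$, of the rational class of bidegree
$$\Big(m-2,\ \frac4e-1\Big).$$
Both entries are positive, hence $K_S$ is ample.

Let $G$ be a general fibre of one of the fibrations of Lemma \ref{envelope}. It is a smooth rational curve, on which $\tau$ has degree $m$. It meets transversally the four branch fibres of $S\to Y$. So its inverse image $F\subset S$ is a smooth covering of $G$ of degree $e$, with $4m$ simple ramification points.

The curve $F$ is connected. Otherwise, as $e\leq3$, one of its components would have degree $1$ over $G$. Then $\tau|_G$ would factor through $E$, and would be ramified over the branch points of $E$, contradicting transversality.

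By Hurwitz' formula $F$ has genus $g=2m+1-e$. Distinct fibrations of $Y$ induce distinct fibrations of $S$. Thus:
\begin{itemize}
\item for $e=2$ we get every odd $g\geq5$, with $n_g(S)\geq2^{2g+1}$;
\item for $e=3$ we get every even $g\geq4$, with $n_g(S)\geq2^{2g+3}$.
\end{itemize}
This completes the proof of Theorem \ref{main}. \qed

\end{document}
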